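\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ProbeMax}{\textsf{ProbeMax}\xspace}
\newcommand{\Grouped}{\textsf{Grouped ProbeMax}\xspace}
\newcommand{\Prophets}{\textsf{Free-Order Prophets}\xspace}
\newcommand{\Pandora}{\textsf{Pandora's Box with Commitment}\xspace}
\newcommand{\Profile}{\textsf{Profile Matching}\xspace}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
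\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}

\title{Tight Approximation Schemes for\\ Stochastic Probing and Selection-Stopping Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the running time of approximation schemes for basic stochastic probing and stopping problems must depend on the error $\eps$. For Free-Order Prophets, Pandora's Box with Commitment, and non-adaptive ProbeMax, we compute a $(1-\eps)$-approximation deterministically in $2^{O(1/\sqrt{\eps})}\cdot\poly(|\cI|)$ time, where $|\cI|$ is the input length. This improves on the efficient schemes of Segev and Singla [EC~'21], Liu et al.\ [EC~'21], and Mehta et al.\ [NeurIPS~'20]. The bound is optimal: under Gap-ETH, the exponent cannot be lowered to $o(1/\sqrt{\eps})$, even for three-point distributions.

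For adaptive ProbeMax, we reduce the dependence on $\eps$ from an iterated exponential to $2^{\poly(1/\eps)}$. We also prove that this problem is strongly NP-hard and that, under ETH, only the degree of the polynomial in the exponent can be improved. None of the four problems has a fully polynomial time approximation scheme unless $\mathrm{P}=\mathrm{NP}$, which answers a question of Segev and Singla.
\end{abstract}

\tableofcontents

\section{Introduction.}\label{sec:intro}

Many selection problems have to be solved before the values of the alternatives are known. In the standard model, these values are independent non-negative random variables $X_1,\dots,X_n$ with known distributions, and a value is revealed only when it is \emph{probed}. Even when a single alternative is eventually kept, deciding what to probe, and in which order, is a difficult computational task.

Suppose, for example, that a laboratory can afford to test only $k$ of $n$ compounds and will develop the best one tested. This is the \ProbeMax problem: probe a set $S$ of at most $k$ variables so as to maximize $\E[\max_{i\in S}X_i]$. In the \emph{non-adaptive} version, $S$ is fixed in advance. In the \emph{adaptive} version, each probe may depend on earlier outcomes.

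Suppose instead that a seller approaches buyers one at a time, and that a declined offer is lost. This is the \Prophets problem: choose an order of inspection and a stopping rule so as to maximize the expected accepted value. In \Pandora, probing $X_i$ also costs $c_i\ge0$, the searcher may quit at any time, and the objective is the expected accepted value minus the costs paid.

Segev and Singla~\cite{SS21} proved that each of these four problems has an efficient polynomial time approximation scheme (EPTAS), that is, a $(1-\eps)$-approximation running in $t(\eps)\cdot\poly(|\cI|)$ time. Their functions $t$ are doubly exponential or larger. They asked whether any of the problems has a fully polynomial scheme (FPTAS), in which $t$ is a polynomial in $1/\eps$. We address the quantitative form of their question:
\begin{quote}
\emph{What is the best possible dependence on $\eps$ in an approximation scheme for these problems?}
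\end{quote}

\subsection{Main results.}

For three of the problems, we answer this question up to a constant factor in the exponent. For the fourth, we answer it up to a polynomial in the exponent. Distributions are given as finite lists of rational values and probabilities. The Exponential Time Hypothesis (ETH) and its gap version are recalled in Section~\ref{sec:lbprelim}.

\paragraph{\Prophets and non-adaptive \ProbeMax.}
Both problems are NP-hard~\cite{ASZ20,CHL16,GGM10}. In addition to the schemes of~\cite{SS21}, there is an EPTAS for \Prophets with $t(\eps)=\exp(\eps^{-O(1)})$, due to Liu et al.~\cite{LLP21}, and a doubly exponential EPTAS for non-adaptive \ProbeMax, due to Mehta et al.~\cite{MNPR20}. In Sections~\ref{sec:profile} and~\ref{sec:grouped}, we show that the exponent can be made sublinear in $1/\eps$.

\begin{theorem}\label{thm:main}
\Prophets, \Pandora, and non-adaptive \ProbeMax have deterministic $(1-\eps)$-approximation algorithms running in $2^{O(1/\sqrt{\eps})}\cdot\poly(|\cI|)$ time.
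\end{theorem}

A matching lower bound is proved in Section~\ref{sec:lower}.

\begin{theorem}\label{thm:lower}
The following hold for each problem in Theorem~\ref{thm:main}, even if every variable takes at most three values.
\begin{enumerate}
\item The problem is strongly NP-hard, and it has no FPTAS unless $\mathrm{P}=\mathrm{NP}$.
\item Under ETH, it has no scheme running in $2^{O(\eps^{-c})}\cdot\poly(|\cI|)$ time for any $c<1/2$.
\item Under Gap-ETH, it has no scheme running in $2^{o(1/\sqrt{\eps})}\cdot\poly(|\cI|)$ time.
\end{enumerate}
\end{theorem}

By comparison, Agrawal et al.~\cite{ASZ20} solve \Prophets exactly for two-point distributions, and give an FPTAS for three-point distributions that share their largest value. Theorem~\ref{thm:lower} shows that the last restriction cannot be removed.

\paragraph{Adaptive \ProbeMax.}
Fu et al.~\cite{FLX18} gave a scheme for this problem running in $n^{2^{\poly(1/\eps)}}$ time. The EPTAS of~\cite{SS21} applies a doubly exponential subroutine to an instance whose dimension is already exponential in $1/\eps$ or larger. In Section~\ref{sec:adaptive}, we obtain a single exponential.

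\begin{theorem}\label{thm:adaptive}
A $(1-\eps)$-approximate policy for adaptive \ProbeMax can be computed in $2^{\poly(1/\eps)}\cdot\poly(|\cI|)$ time.
\end{theorem}

Fu et al.\ noted that no hardness result was known for this problem, and we are not aware of a later one. Here an FPTAS is allowed to describe its policy implicitly, by a polynomial-time procedure that names the next probe.

\begin{theorem}\label{thm:adaptivelower}
Adaptive \ProbeMax is strongly NP-hard even when $k=n-1$, and it has no FPTAS unless $\mathrm{P}=\mathrm{NP}$. Under ETH, there is a constant $c>0$ such that it has no scheme running in $2^{O(\eps^{-c})}\cdot\poly(|\cI|)$ time.
\end{theorem}

The lower bounds are stated for deterministic algorithms and policies. They extend to randomized ones under the randomized forms of the same hypotheses.

\subsection{High-level technical overview.}

The logarithm of the distribution function of $\max_{i\in S}X_i$ is additive over $S$, a fact already used in~\cite{CHL16,SS21}. The objective is a smooth function of this sum. It is therefore enough to match the optimal sum within $\sqrt{\eps}$ in a Euclidean norm, provided that we match it within $\eps$ along the gradient and at a few checkpoints. After a change of variables, the sum has bounded variation, so there are only $2^{O(1/\sqrt\eps)}$ essentially different targets.

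The difficulty is to find a feasible set near a given target, because the rounding errors of a dynamic program accumulate. We split the unknown set into two halves and force the error made on the second half to be almost orthogonal to the error made on the first. The errors then grow by a factor of about $\sqrt2$ per level, whereas the sizes grow by a factor of $2$. As a result, the guessing effort decreases geometrically with the depth.

The lower bound uses the same smoothness in reverse. We encode a load balancing instance of size $m$ so that all first-order terms cancel. The remaining quadratic term creates a gap of order $1/m^2$.

\paragraph{Comparison to Fu et al.~\cite{FLX18} and to Segev and Singla~\cite{SS21}.}
For adaptive \ProbeMax, both papers guess data for all nodes of an exponentially large decision tree at once. We instead compute, for any set of unprobed variables, a short menu of batches to probe next, and then use backward induction. The menu has to preserve the value of the variables that a batch \emph{leaves behind}. A minimax argument shows that this value is controlled by a class of test functions, and a Rademacher complexity bound shows that the class is small.

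\subsection{Further related work.}

Earlier approximation schemes include those of Chakraborty et al.~\cite{CEG10} for sequential posted pricing and of Chen et al.~\cite{CHL16} for non-adaptive \ProbeMax. More recently, Derakhshan et al.~\cite{DGM26} extended the EPTAS of~\cite{SS21} to a query-commit problem on stars. Liu~\cite{Liu26} gave a PTAS for non-adaptive top-$k$ objectives under packing constraints. That paper also rules out an FPTAS, but its hardness comes from a two-dimensional knapsack constraint and does not apply to a cardinality bound. When the order of inspection is random, the optimal stopping policy has a PTAS~\cite{DGR23} and is \#P-hard to compute exactly~\cite{TY26}.

Several of our ingredients are borrowed. The nets of Section~\ref{sec:profile} follow Birman and Solomjak~\cite{BS67}, and list trimming goes back to Ibarra and Kim~\cite{IK75}. Making each new error nearly orthogonal to the previous ones is the idea behind greedy approximation in Hilbert space~\cite{Jon92}. Probing in batches is due to Bhalgat et al.~\cite{BGK11} and was applied to \ProbeMax in~\cite{FLX18}. Our reduction to rarely positive variables resembles the decompositions in~\cite{MNPR20,LLP21}. The gadget of Section~\ref{sec:lbprelim} adapts one used for graph balancing~\cite{EKS14}, and the reduction of Section~\ref{sec:lbadaptive} embeds a min-sum set cover objective~\cite{FLT04}.

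\section{An Algorithm for \Profile.}\label{sec:profile}

This section solves the deterministic problem behind Theorem~\ref{thm:main}.

\subsection{Problem description and main result.}

We equip $\R^T$ with the inner product $\langle x,y\rangle=\frac1T\sum_u x_uy_u$ and the corresponding norm $\|\cdot\|$. The \emph{ascent} of $x\in\R_+^T$ is
\[ \nu(x)=\sum_{u=1}^T(x_u-x_{u-1})^+,\qquad\text{where } x_0=0 . \]
The ascent is subadditive, it is at least $\max_u x_u$, and the total variation of $x$ is at most $2\nu(x)$. An instance of \Profile with accuracy $\delta\in(0,1/2]$ consists of the following.
\begin{itemize}
\item There are $n$ items, partitioned into numbered groups. A \emph{selection} is a set with at most one item from each group.
\item Each item $j$ has a rational \emph{profile} $a_j\in\R_+^T$, where $T\le\delta^{-4}$.
\item There are $O(\log\frac1\delta)$ \emph{weight functions} $c$, each with rational values $c_j\in[0,\delta^{-4}]$.
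\end{itemize}
We write $a(S)=\sum_{j\in S}a_j$, and use the same convention for other quantities indexed by items.

\begin{theorem}\label{thm:profile}
In deterministic $2^{O(1/\delta)}\cdot\poly(|\cI|)$ time, we can compute a list of selections with the following property. For every selection $S$ with $\sum_{j\in S}\nu(a_j)\le1$, the list contains a selection $S'$ such that $|S'|=|S|$, $\|a(S')-a(S)\|\le\delta$, and
\[ |c(S')-c(S)|\le\delta^2\,(1+c(S))\qquad\text{for every weight function $c$.} \]
\end{theorem}

\paragraph{Outline.} Step~1 builds a net of profiles for each level of a recursion. Step~2 defines the linear quantities that are tracked to high precision. Step~3 runs a dynamic program that keeps one selection for each combination of a net point and approximate values of these quantities.

\subsection{Step 1: Nets.}

The next lemma is proved in Section~\ref{sec:netproof}.

\begin{lemma}\label{lem:net}
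For $s>\eta>0$, we can construct in $2^{O(s/\eta)}\poly(T)$ time a set $\cN(s,\eta)\subseteq[0,s]^T$ of size $2^{O(s/\eta)}$, containing $0$, such that every $x\in\R_+^T$ with $\nu(x)\le s$ is within distance $\eta$ of it. For $s\le\eta$, the set $\cN(s,\eta)=\{0\}$ has the same covering property.
\end{lemma}

Let $R=\lceil\log_2n\rceil+2$. For $i=0,\dots,R$, define
\[ \sigma_i=0.6^i\,\delta,\qquad \cN_i=\cN(2^{2-i},\sigma_i/100). \]
The ratio $s/\eta$ at level $i$ is $400\cdot1.2^{-i}/\delta$. Hence $\cN_i\ne\{0\}$ for only $O(\log\frac1\delta)$ levels, and
\begin{equation}\label{eq:product}
\prod_{i=0}^R|\cN_i|=2^{O(1/\delta)} .
\end{equation}

\subsection{Step 2: Contexts and signatures.}

Discard all items with $\nu(a_j)>1$, and give each remaining item the \emph{mass} $m_j=\lfloor n\nu(a_j)\rfloor+1$. Then $\nu(a(S))\le m(S)/n$ for all $S$, and the selections that we have to approximate satisfy $m(S)\le2n$. Put $\gamma=\delta^2/(10^4R)$ and $K=\lceil10^4n/\sigma_R^2\rceil$.

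A \emph{level-$i$ context} is a set $P=\{p_1,p_1',\dots,p_i,p_i'\}\setminus\{0\}$ with $p_l,p_l'\in\cN_l$. Every level-$i$ context is also a level-$(i+1)$ context. The \emph{counters} of $P$ are the following non-negative integer functions of an item $j$:
\[ m_j,\qquad \lfloor Kc_j\rfloor\ \text{ for each weight function } c,\qquad \lfloor K\langle p,a_j\rangle\rfloor\ \text{ for each } p\in P. \]
Let $c$ be any non-negative function on the items, and suppose that the totals of $\lfloor Kc_j\rfloor$ over $S$ and over $S'$ agree within a factor of $(1+\gamma)^R$. Since $(1+\gamma)^R\le1+\delta^2/5000$ and $n/K\le\sigma_R^2/10^4$, we then have
\begin{equation}\label{eq:counter}
|c(S')-c(S)|\le\frac{\delta^2}{5000}\,c(S)+\frac{\sigma_R^2}{10^4}.
\end{equation}

The \emph{$(i,P)$-signature} of a selection $S$ records three things: the cardinality $|S|$, the point of $\cN_i$ nearest to $a(S)$, and $\lfloor\log_{1+\gamma}z(S)\rfloor$ for each counter $z$ of $P$. Ties are broken in a fixed way, and a special symbol is used when $z(S)=0$.

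\subsection{Step 3: The dynamic program.}

For every level $i$, interval $I$ of groups, and level-$i$ context $P$, we compute a list $\cL_i(I,P)$ of selections from the groups in $I$. We start with $\cL_R(I,P)=\{\emptyset\}$. For $i<R$, the \emph{candidates} are $\emptyset$ and all sets $A'\cup\{j\}\cup B'$, where $j$ belongs to a group $g\in I$,
\[ A'\in\cL_{i+1}(I_{<g},P),\qquad\text{and}\qquad B'\in\cL_{i+1}\big(I_{>g},(P\cup\{p,p'\})\setminus\{0\}\big)\ \text{ for some }p,p'\in\cN_{i+1}. \]
Here $I_{<g}$ and $I_{>g}$ are the parts of $I$ before and after $g$. The list $\cL_i(I,P)$ keeps one candidate for each $(i,P)$-signature that occurs. The output is $\cL_0(I,\emptyset)$ for the interval $I$ of all groups.

\subsection{Analysis.}

\begin{lemma}\label{lem:invariant}
Let $P$ be a level-$i$ context, and let $S$ be a selection from $I$ with $m(S)\le2^{1-i}n$. There is $S'\in\cL_i(I,P)$ such that $|S'|=|S|$, $\|a(S')-a(S)\|\le\sigma_i$, and the totals of each counter of $P$ over $S$ and $S'$ agree within a factor of $(1+\gamma)^{R-i}$.
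\end{lemma}

\begin{proof}
We use downward induction on $i$. Every list contains $\emptyset$, which settles the case $S=\emptyset$. This includes the case $i=R$, because masses are at least $1$ and $2^{1-R}n<1$.

Otherwise, order $S$ by groups and split it at a median of mass. This gives $S=A\cup\{j\}\cup B$ with $m(A),m(B)\le2^{-i}n$, where $A$ lies before the group of $j$ and $B$ lies after it. Write $\sigma=\sigma_{i+1}$.

Apply the induction hypothesis to $A$ with context $P$. Let $A'$ be the resulting selection, and let $e_A=a(A')-a(A)$. Mass is a counter, so $m(A')\le2m(A)$. Thus $a(A')$ and $a(A)$ both have ascent at most $2^{1-i}$, and their nearest points $p,p'\in\cN_{i+1}$ satisfy
\[ \|e_A-(p-p')\|\le\sigma/50 . \]

Now apply the induction hypothesis to $B$, adding $p$ and $p'$ to the context. Let $B'$ be the resulting selection, and let $e_B=a(B')-a(B)$. We have $\langle p,a(B)\rangle\le2^{1-i}\cdot2^{-i}\le8\sigma^2/\delta^2$. By~\eqref{eq:counter}, $|\langle p,e_B\rangle|\le\sigma^2/100$, and the same holds for $p'$. Therefore
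\[ \langle e_A,e_B\rangle\le\|e_A-(p-p')\|\cdot\|e_B\|+|\langle p,e_B\rangle|+|\langle p',e_B\rangle|\le0.04\,\sigma^2 . \]
The candidate $S''=A'\cup\{j\}\cup B'$ consequently satisfies
\[ \|a(S'')-a(S)\|=\|e_A+e_B\|\le\sqrt{2.08}\,\sigma\le0.9\,\sigma_i . \]
It has cardinality $|S|$, and its counter totals are within a factor of $(1+\gamma)^{R-i-1}$ of those of $S$.

Let $S'$ be the retained candidate with the same signature as $S''$. Passing to $S'$ preserves the cardinality and changes each counter total by a factor of at most $1+\gamma$. In particular, $S'$ and $S''$ have mass at most $2m(S)$, so their profiles have ascent at most $2^{2-i}$. Both profiles are then within $\sigma_i/100$ of their common nearest point in $\cN_i$. Hence $\|a(S')-a(S)\|\le0.92\,\sigma_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
The guarantee follows from Lemma~\ref{lem:invariant} with $i=0$, together with~\eqref{eq:counter}.

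For the running time, \eqref{eq:product} shows that there are $2^{O(1/\delta)}$ contexts. Each has $O(\log\frac1\delta)$ counters, with totals at most $\poly(n/\delta)$. The counter part of a signature therefore takes at most
\[ \big(\log(2n)/\delta\big)^{O(\log(1/\delta))}\le2^{O(\log^2(1/\delta))}\cdot n \]
values, where we used $(\ln x)^r\le r!\,x$ for $x\ge1$. Thus the number of lists, their sizes, and the number of candidates for each list are all $2^{O(1/\delta)}\poly(n)$.
\end{proof}

\subsection{Additional proofs.}\label{sec:netproof}

\begin{proof}[Proof of Lemma~\ref{lem:net}]
The case $s\le\eta$ follows from $\|x\|\le\nu(x)$. Otherwise, scale so that $s=1$, and put $d=\lceil8/\eta\rceil$. By repeating the last coordinate, we may assume that $T$ is a power of two. This costs a factor of at most $\sqrt2$ in the error.

The oscillation of $x$ on an interval is its maximum minus its minimum there. Starting from $[T]$, we bisect an interval of length $2^{-l}T$ whenever its oscillation $o$ satisfies $2^{-l}o^2>d^{-3}$. The oscillations on disjoint intervals sum to at most $2$. Hence at most $\min\{2^l,\,2d^{3/2}2^{-l/2}\}$ intervals are bisected at depth $l$. Summing over $l$ gives at most $9d$ bisections, and so at most $10d$ final intervals.

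On each final interval, replace $x$ by its first entry there, rounded down to a multiple of $1/d$. The error is at most $\sqrt{10d\cdot d^{-3}}+1/d\le5/d\le\eta/\sqrt2$. The new vector is determined by a binary tree with at most $10d$ leaves, together with its first value and its successive jumps. In units of $1/d$, these are at most $10d$ integers whose absolute values sum to at most $13d$. There are $2^{O(d)}$ such descriptions. We enumerate them and keep those that define a vector in $[0,1]^T$.
\end{proof}

\section{\Prophets and Non-Adaptive \ProbeMax.}\label{sec:grouped}

In this section, we derive Theorem~\ref{thm:main} from Theorem~\ref{thm:profile}.

\subsection{Problem description and outline.}

In \Grouped, we are given independent non-negative variables $Y_1,\dots,Y_n$, partitioned into groups, and an integer $k\ge1$. A set is \emph{feasible} if it is a selection of size at most $k$. The goal is to maximize $f(S)=\E[\cM(S)]$ over feasible sets, where $\cM(S)=\max_{j\in S}Y_j$ and $\cM(\emptyset)=0$.

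\begin{theorem}\label{thm:grouped}
\Grouped has a deterministic $(1-\eps)$-approximation algorithm running in $2^{O(1/\sqrt\eps)}\cdot\poly(|\cI|)$ time.
\end{theorem}

Non-adaptive \ProbeMax is the case of singleton groups. Given an instance of \Pandora, we create a group for each $X_i$ and impose no cardinality bound. For each positive support point $\theta$ of $X_i$, this group contains a variable $Y_{i\theta}$ that equals $\max\{v_{i\theta},0\}$ with probability $q_{i\theta}$ and equals $0$ otherwise, where
\[ q_{i\theta}=\PP(X_i\ge\theta),\qquad v_{i\theta}=\big(\E[X_i\one_{X_i\ge\theta}]-c_i\big)/q_{i\theta}. \]
The next lemma rests on the known fact that variables of this form are best inspected in decreasing order of value~\cite{ASZ20}.

\begin{lemma}\label{lem:reduction}
The two instances have the same optimal value, and any selection $S$ can be converted in polynomial time to a fixed-order threshold policy of value $f(S)$.
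\end{lemma}

\begin{proof}
Rejected values are lost, so the optimal continuation value is non-negative and depends only on the set of unprobed variables (see also~\cite{Hil83}). Some optimal policy therefore follows a fixed list and accepts a value exactly when it exceeds the continuation value. Variables that are never accepted can be removed from the list. The policy is then a sequence of pairs $(i,\theta)$ that form a selection $S$. Indexing these pairs by position, its value is $\sum_tq_tv_t\prod_{s<t}(1-q_s)$. This is the expected value of $v_t$ at the first success in independent trials with probabilities $q_t$, so it is at most $f(S)$.

Conversely, given $S$, drop the pairs with $v_{i\theta}\le0$ and sort the others by decreasing $v_{i\theta}$. The first success is now the largest one, and the policy has value $f(S)$.
\end{proof}

\Prophets is the case of zero costs, with unused variables appended to the end of the order. Theorem~\ref{thm:grouped} thus implies Theorem~\ref{thm:main}.

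\paragraph{Outline.} Step~1 discretizes the objective. Step~2 guesses a coarse description of an optimal set $S^*$, and Step~3 turns this description into an instance of \Profile. The algorithm tries all guesses and returns the best feasible set in any of the resulting lists, so we only analyze the correct guess.

We assume that $\eps=4^{-r}$ for an integer $r\ge2$, and put $\delta=\sqrt\eps$. Since $\max_j\E[Y_j]\le\OPT\le n\max_j\E[Y_j]$, trying $O(\log n)$ scalings lets us assume that $\OPT\in[1/2,1]$. It then suffices to achieve an additive error of $O(\eps)$.

\subsection{Step 1: Discretizing the objective.}

Let $N=\eps^{-2}$ and $T=N-1/\eps$. For $0\le u\le T$, let $b_u=N/(N-u)$ and $t_u=b_u-1$. Thus $t_0=0$ and $b_T=1/\eps$. The gaps in this grid satisfy
\begin{equation}\label{eq:gaps}
\lambda_u:=t_u-t_{u-1}=\frac{b_ub_{u-1}}{N}\le\min\Big\{\eps b_{u-1},\ \frac{b_u^2}{T}\Big\}.
\end{equation}
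For $u\in[T]$, write $F_S(u)=\PP(\cM(S)<t_u)$. Let $z_j=\E[(Y_j-t_T)^+]$, and define
\[ \tilde f(S)=\sum_{u\in[T]}\lambda_u(1-F_S(u))+z(S). \]

\begin{lemma}\label{lem:discrete}
Every feasible $S$ satisfies $|\tilde f(S)-f(S)|\le4\eps$, $\sum_u\lambda_u(1-F_S(u))\le1$, and $z(S)\le2$.
\end{lemma}

\begin{proof}
The sum over $u$ is the expectation of $\min\{\cM(S),t_T\}$ rounded down to the grid, so it is at most $1$. By~\eqref{eq:gaps}, the rounding loses at most $\eps\,\E[1+\cM(S)]\le2\eps$.

For $t\ge t_T$, Markov's inequality gives $\pi:=\PP(\cM(S)>t)\le2\eps$. By independence,
\[ \pi\le\sum_{j\in S}\PP(Y_j>t)\le-\ln(1-\pi)\le(1+4\eps)\pi . \]
Integrating over $t\ge t_T$ shows that $0\le z(S)-\E[(\cM(S)-t_T)^+]\le4\eps$.
\end{proof}

\subsection{Step 2: Guessing the scale of the optimal CDF.}

Write $F_u^*=F_{S^*}(u)$. By Markov's inequality,
\begin{equation}\label{eq:markov}
F_u^*\le1/4\quad\Longrightarrow\quad t_u\le4/3 .
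\end{equation}
Set $w_u=0$ if $F_u^*\le\eps$. Otherwise, set $w_u=2^{-l}$, where $l\in\{0,\dots,r-1\}$ satisfies $4^{-l-1}<F_u^*\le4^{-l}$. The sequence $w$ is non-decreasing, so we can guess it among $(T+1)^r=2^{O(\log^2(1/\eps))}$ possibilities. Define
\[ h_j(u)=\min\big\{-\ln\PP(Y_j<t_u),\ \ln(1/\eps)\big\},\qquad H_S(u)=\sum_{j\in S}h_j(u),\qquad H^*_u=H_{S^*}(u). \]
Each $h_j$ is non-increasing, and $F_S(u)\le e^{-H_S(u)}$ for every $S$. If $w_u>0$, the truncation has no effect on the items of $S^*$, and $F_u^*=e^{-H_u^*}$. If $w_u=0$, then $H_u^*\ge\ln(1/\eps)$. We give item $j$ the profile
\[ a_j(u)=b_uw_uh_j(u)/16 . \]

\begin{lemma}\label{lem:ascent}
We have $\sum_u\lambda_uw_uH_u^*\le2$ and $\sum_{j\in S^*}\nu(a_j)\le15/16$.
\end{lemma}

\begin{proof}
The inequality $x\le2\sinh(x/2)$ for $x\ge0$ gives $\sqrt F\ln(1/F)\le1-F$ for $F\in(0,1]$. Since $w_u\le2\sqrt{F_u^*}$, the first claim follows from Lemma~\ref{lem:discrete}.

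Put $w_0=0$. As $h_j$ is non-increasing and $b_uw_u$ is non-decreasing,
\[ 16\sum_{j\in S^*}\nu(a_j)\le\sum_u(b_uw_u-b_{u-1}w_{u-1})H_u^*=\sum_u\lambda_uw_uH_u^*+\sum_ub_{u-1}(w_u-w_{u-1})H_u^* . \]
A term of the last sum can be non-zero only at the first index $u$ where $w$ takes a value $2^{-l}$. At that index, $H_u^*\le(l+1)\ln4$. Moreover, either $u=1$ or $F_{u-1}^*\le1/4$, so $b_{u-1}\le7/3$ by~\eqref{eq:markov}. The last sum is thus at most $\frac73\ln4\cdot\sum_{l\ge0}(l+1)2^{-l}<13$.
\end{proof}

\subsection{Step 3: The \Profile instance.}

By Lemma~\ref{lem:ascent}, we can guess a point $p\in\cN(1,\delta)$ with $\|p-a(S^*)\|\le\delta$. For $w_u>0$, let
\[ \hat H_u=\frac{16p_u}{b_uw_u},\qquad \hat F_u=\min\{w_u^2,e^{-\hat H_u}\}. \]
For $w_u=0$, let $\hat H_u=\hat F_u=0$. When $w_u>0$, the map $x\mapsto\min\{w_u^2,e^{-x}\}$ is $w_u^2$-Lipschitz and sends $H_u^*$ to $F_u^*$. Hence
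\begin{equation}\label{eq:gradient}
|\hat F_u-F_u^*|\le w_u^2\,|\hat H_u-H_u^*|\qquad\text{whenever }w_u>0 .
\end{equation}
The instance uses the given groups, the profiles $a_j$, and at most $r+2$ weight functions:
\begin{itemize}
\item \emph{Gradient}: the function $\ell_j=z_j+\sum_u\lambda_u\hat F_uh_j(u)$.
\item \emph{Checkpoints}: the function $j\mapsto h_j(u)$, for the last index $u$ of each level set of $w$.
\end{itemize}
All weights lie in $[0,\delta^{-4}]$, and $T\le\delta^{-4}$. Theorem~\ref{thm:profile} therefore applies to $S^*$.\footnote{To make the instance rational, approximate every profile entry and weight within $\eps^4/n$. The total ascent changes by at most $2T\eps^4<1/16$, and every total over a selection changes by at most $\eps^4$. This affects only the constants below.} Over all guesses, the running time is $2^{O(1/\delta)}\poly(|\cI|)$.

\subsection{Final selection and its approximation guarantee.}

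Let $S'$ be the selection that Theorem~\ref{thm:profile} provides for $S^*$. It is feasible because $|S'|=|S^*|$. Write $\Delta_u=H_{S'}(u)-H_u^*$. By~\eqref{eq:gaps},
\begin{equation}\label{eq:quadratic}
\sum_u\lambda_uw_u^2\Delta_u^2\le256\,\|a(S')-a(S^*)\|^2\le256\eps,
\qquad
\sum_u\lambda_uw_u^2(\hat H_u-H_u^*)^2\le256\eps .
\end{equation}
Lemmas~\ref{lem:discrete} and~\ref{lem:ascent} give $\ell(S^*)\le4$, so $\ell(S^*)-\ell(S')\le5\eps$.

Fix an index $u$. Let $u'\ge u$ be the checkpoint of its level set, and let $\omega=\max\{w_u^2,\eps\}$. Then $H_{u'}^*\ge\ln(1/\omega)$, and
\[ H_{S'}(u)\ge H_{S'}(u')\ge(1-\eps)H_{u'}^*-\eps\ge\ln(1/\omega)-1 . \]
Thus $e^{-H_{S'}(u)}\le3\omega$. We distinguish two cases.
\begin{itemize}
\item \emph{If $w_u=0$}, then $F_{S'}(u)\le3\eps$. By~\eqref{eq:markov}, the gaps $\lambda_u$ of these indices sum to at most $4/3$.
\item \emph{If $w_u>0$}, the second derivative of $e^{-x}$ is at most $3w_u^2$ between $H_u^*$ and $H_{S'}(u)$. Taylor's theorem and~\eqref{eq:gradient} give
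\[ F_{S'}(u)-F_u^*\le-F_u^*\Delta_u+2w_u^2\Delta_u^2\le-\hat F_u\Delta_u+w_u^2|\hat H_u-H_u^*|\,|\Delta_u|+2w_u^2\Delta_u^2 . \]
\end{itemize}
We multiply these bounds by $\lambda_u$ and sum. By~\eqref{eq:quadratic} and the Cauchy--Schwarz inequality,
\begin{align*}
\tilde f(S^*)-\tilde f(S')&=\sum_u\lambda_u\big(F_{S'}(u)-F_u^*\big)+z(S^*)-z(S')\\
&\le4\eps+\big(\ell(S^*)-\ell(S')\big)+256\eps+512\eps\ \le\ 777\eps .
\end{align*}
Lemma~\ref{lem:discrete} now gives $f(S')\ge\OPT-O(\eps)$, which proves Theorem~\ref{thm:grouped}.

\section{Adaptive \ProbeMax.}\label{sec:adaptive}

In this section, we prove Theorem~\ref{thm:adaptive}. We now write $\cM(B)=\max_{j\in B}X_j$.

\subsection{Preliminaries.}

We use the discretization of Fu et al.~\cite{FLX18}, in the form recorded in~\cite[Section~5.1]{SS21}. At the cost of polynomial time and a factor of $1-O(\eps)$, all variables may be assumed to take values in $\{0,\eps\mathcal E,2\eps\mathcal E,\dots,\mathcal E/\eps\}$, where $1/\eps$ is an integer and $\mathcal E=\Theta(\OPT)$ is known. After scaling, the values are $\{0,\frac1L,\dots,1\}$ with $L=\eps^{-2}$, and $\OPT=\Omega(\eps)$. It thus suffices to achieve an additive error of $O(1/L)$ in $2^{\poly(L)}\poly(|\cI|)$ time. We assume that $k\le n$ and that $L$ is sufficiently large.

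\paragraph{Rounding probabilities.} Round the probability of each positive value down to a multiple of $1/(kL^2)$, and move the excess to $0$. Each distribution changes by at most $1/(kL)$ in total variation. The value of any policy with at most $2k$ probes therefore changes by at most $2/L$.

\paragraph{Small budgets.} Let $c_0$ be a sufficiently large constant. If $k\le2L^{c_0}$, there are at most $(kL^2+1)^L=2^{\poly(L)}$ distinct rounded distributions. We solve the rounded instance exactly by dynamic programming. A state consists of the current maximum and the multiset of distributions probed so far, so there are $2^{\poly(L)}$ states.

\paragraph{Large budgets.} Lowering the budget from $k$ to $k'$ retains at least a $k'/k$ fraction of the optimum. To see this, run an optimal policy, but make real probes only at a uniformly random set of $k'$ steps and use private samples at the other steps. The simulated run is independent of the random set, so its best step is real with probability $k'/k$.

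We may therefore run our algorithm with a slightly reduced budget. It remains to show that, for every $k\ge L^{c_0}$, we can achieve value $\OPT-O(1/L)$ with $(1+O(1/L))k$ probes.

\subsection{Step 1: Reducing to batches of rarely positive variables.}

Let $\Lambda=L^3$, and call $X_j$ \emph{$v$-heavy} if $\PP(X_j\ge v)>\Lambda/k$. Let $\theta$ be the largest value for which at least $\lceil k/L^2\rceil$ variables are $\theta$-heavy. It exists because all variables are $0$-heavy. We first probe $\lceil k/L^2\rceil$ of the $\theta$-heavy variables and all of the $(\theta+\frac1L)$-heavy ones. This takes at most $2\lceil k/L^2\rceil$ probes.

With probability at least $1-e^{-L}$, the largest value $y$ seen is at least $\theta$; otherwise we stop. Values up to $\theta$ are now irrelevant, and we replace them by $0$. Let $U_0$ be the set of remaining variables. Each of them is positive with probability at most $\Lambda/k$. Let $\OPT_y$ be the optimal value attainable from the current maximum $y$ with $k$ further probes in $U_0$. Free probes can only help, so $\E[\OPT_y]\ge\OPT$ up to the error $e^{-L}$. It suffices to compete with $\OPT_y$ for each $y$.

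Put $b=\lceil k/L^7\rceil$, $D=L^7+L^6$, and $\rho=4L^{-4}$. In any set of at most $2b$ variables of $U_0$, the expected number of positive values is at most $\rho$. The optimal value of $t$ rounds, each probing a batch of at most $b$ variables from $U$, is given by $V_0(y,U)=y$ and
\begin{equation}\label{eq:bellman}
V_t(y,U)=\max_{B\subseteq U,\ |B|\le b}\E\big[V_{t-1}(\max\{y,\cM(B)\},U\setminus B)\big].
\end{equation}

\begin{lemma}\label{lem:batch}
$V_D(y,U_0)\ge\OPT_y-8L^{-3}$.
\end{lemma}

\begin{proof}
We simulate an optimal deterministic policy, remembering every value seen. In each round, we probe the next $b$ unseen variables that the policy would request if all unseen variables were $0$, or fewer if it would stop earlier. A round with no positive value either completes the simulation or advances it by at least $b$ probes. If the simulation is incomplete after $D$ rounds, then more than $L^6$ rounds had a positive value. By Markov's inequality, this has probability at most $D\rho/L^6\le8L^{-3}$.
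\end{proof}

Give each $j\in U_0$ a probability vector $a_j\in\R^{L+1}$, indexed by values, with $a_{jv}=\frac k\Lambda\PP(X_j=v)$ for $v>0$ and the remaining mass at $v=0$. Its entries are multiples of $L^{-5}$. The set $\cA$ of all such probability vectors has size $2^{O(L\log L)}$.

For $|B|\le2b$ and $v>0$, the differences $\sum_{j\in B}\PP(X_j=v)-\PP(\cM(B)=v)$ are non-negative. By inclusion-exclusion, they sum to at most $\rho^2/2$. Hence, for $|B|,|B'|\le2b$ and any $[0,1]$-valued function $\varphi$,
\begin{equation}\label{eq:tv}
\big|\E[\varphi(\cM(B))]-\E[\varphi(\cM(B'))]\big|\le\frac\Lambda k\,\|a(B)-a(B')\|_1+\rho^2 .
\end{equation}

\subsection{Step 2: Test functions.}

Let $\cW$ be the class of functions $a\mapsto\sum_vw_va_v$ on $\cA$ with all $|w_v|\le1$. Define
\[ \cF_0=\{0\},\qquad \cF_t=\big\{\max\{\ell,g\}:\ \ell\in\cW,\ g\in\conv\cF_{t-1}\big\}. \]
These classes are compact and increase with $t$, and their members take values in $[0,1]$. For a vector $x$ indexed by $U_0$, write
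\[ a(x)=\sum_jx_ja_j,\qquad f(x)=\sum_jx_jf(a_j),\qquad d_t(x)=\max_{f\in\cF_t}f(x). \]
The function $d_t$ is subadditive and non-decreasing in each coordinate. The positive and negative parts of each $\ell\in\cW$ belong to $\cF_1$, so
\begin{equation}\label{eq:l1}
\|a(x)\|_1\le d_1(x)+d_1(-x).
\end{equation}

The next lemma explains the definition. If the level-$t$ tests see little advantage in $U$ over $U'$, then any batch from $U$ can be imitated from $U'$, and the level-$(t-1)$ tests see little advantage in what remains.

\begin{lemma}\label{lem:exchange}
Let $t\ge1$, $U,U'\subseteq U_0$, and $B\subseteq U$ with $|B|\le b$. There is a vector $0\le x\le\one_{U'}$ with $\|x\|_1\le b$ such that
\[ \tfrac12\|a(B)-a(x)\|_1+d_{t-1}\big(\one_{U\setminus B}-(\one_{U'}-x)\big)\le d_t(\one_U-\one_{U'}). \]
\end{lemma}

\begin{proof}
For $0\le x\le\one_{U'}$ and $(\ell,g)\in\cW\times\conv\cF_{t-1}$, consider the bi-affine function
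\[ \Psi(x;\ell,g)=\ell(\one_B)+g(\one_{U\setminus B})-\ell(x)-g(\one_{U'}-x). \]
Given $(\ell,g)$, let $f=\max\{\ell,g\}\in\cF_t$, and let $x$ be the indicator of those $j\in U'$ with $\ell(a_j)\ge g(a_j)$. Then $\Psi\le f(\one_U)-f(\one_{U'})\le d_t(\one_U-\one_{U'})$. By the minimax theorem, a single $x$ achieves this bound for all $(\ell,g)$. Maximizing over $(\ell,g)$ yields the desired inequality with coefficient $1$ in place of $\frac12$.

If $\|x\|_1>b$, scale $x$ down to norm $b$. This does not increase the term $d_{t-1}$. Since the $a_j$ are probability vectors, it moves $a(x)$ by $\|x\|_1-b\le\|a(x)-a(B)\|_1$. The first term therefore at most doubles.
\end{proof}

The class $\cF_D$ lies in a space of exponential dimension, but it has a cover of only singly exponential size. We prove this in Section~\ref{sec:coverproof}. Let $\gamma=L^{-11}$ and $\beta=\gamma/4$.

\begin{lemma}\label{lem:cover}
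In $2^{\poly(L)}$ time, we can compute a set $\cC\subseteq\cF_D$ of size $2^{\poly(L)}$ such that every $f\in\cF_D$ is within $\beta$ of a member of $\cC$ in the supremum norm.
\end{lemma}

\subsection{Step 3: Menus of batches.}

\begin{lemma}\label{lem:menu}
Given $U\subseteq U_0$, we can compute in $2^{\poly(L)}\poly(n)$ time a family $\cB(U)$ of $2^{\poly(L)}$ subsets of $U$, each of size at most $b+\gamma k$, with the following property. For every $0\le x\le\one_U$ with $\|x\|_1\le b$, some $B\in\cB(U)$ satisfies $|f(\one_B-x)|\le\gamma k$ for all $f\in\cF_D$.
\end{lemma}

\begin{proof}
Add a blank symbol to $\cA$, on which all tests vanish. Given $x$, draw $s$ independent symbols, choosing $a_j$ with probability $x_j/k$ and the blank otherwise. Let $\hat f$ be $k$ times the sample average of $f$. By Hoeffding's inequality, for $s=O(\beta^{-2}\log(2|\cC|))=\poly(L)$, some sample satisfies $|\hat f-f(x)|\le\beta k$ for all $f\in\cC$.

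The algorithm enumerates all $2^{\poly(L)}$ sequences of $s$ symbols. For each, it solves the linear system
\[ 0\le x'\le\one_U,\qquad \|x'\|_1\le b,\qquad |\hat f-f(x')|\le\beta k\quad\text{for all } f\in\cC . \]
When a solution $x'$ exists, we add to $\cB(U)$ a set $B\subseteq U$ with $|f(\one_B-x')|\le\beta k$ for all $f\in\cC\cup\{1\}$. Under independent rounding of $x'$, each of these conditions fails with probability at most $2e^{-\beta^2k/3}$, by the Chernoff bound. The bound on $|\cC|$ does not depend on $k$, so these probabilities sum to less than $1/2$ when $c_0$ is large enough. The method of pessimistic estimators~\cite{Rag88} then finds $B$ deterministically in $\poly(n,|\cC|)$ time.

For the sample associated with $x$, the system is feasible, and the resulting $B$ satisfies $|f(\one_B-x)|\le3\beta k$ on $\cC$. Passing from $\cC$ to $\cF_D$ adds at most $\beta(|B|+\|x\|_1)\le\beta k$.
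\end{proof}

\subsection{Final policy and its approximation guarantee.}

Define $\tilde V_t$ by the recursion~\eqref{eq:bellman}, with the maximum taken over $B\in\cB(U)$. The recursion tree has depth $D$ and branching factor $2^{\poly(L)}$. We can thus compute $\tilde V_D(y,U_0)$, and a policy attaining it, in $2^{\poly(L)}\poly(|\cI|)$ time. Including Step~1, this policy makes at most $2\lceil k/L^2\rceil+D(b+\gamma k)=(1+O(1/L))k$ probes.

\begin{lemma}\label{lem:simulate}
For all $t\le D$, all $y$, and all $U,U'\subseteq U_0$,
\[ V_t(y,U)\le\tilde V_t(y,U')+\frac{2\Lambda}{k}\,d_t(\one_U-\one_{U'})+t\,(4\Lambda\gamma+\rho^2). \]
\end{lemma}

\begin{proof}
We use induction on $t$, the case $t=0$ being immediate. Let $B$ attain the maximum in $V_t(y,U)$. Take $x$ from Lemma~\ref{lem:exchange}, and take $B'\in\cB(U')$ for this $x$ from Lemma~\ref{lem:menu}. By~\eqref{eq:l1} and subadditivity,
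\begin{equation}\label{eq:step}
\tfrac12\|a(B)-a(B')\|_1+d_{t-1}(\one_{U\setminus B}-\one_{U'\setminus B'})\le d_t(\one_U-\one_{U'})+2\gamma k .
\end{equation}
Let $\varphi(v)=\tilde V_{t-1}(\max\{y,v\},U'\setminus B')$. The induction hypothesis gives
\[ V_t(y,U)\le\E[\varphi(\cM(B))]+\frac{2\Lambda}{k}\,d_{t-1}(\one_{U\setminus B}-\one_{U'\setminus B'})+(t-1)(4\Lambda\gamma+\rho^2). \]
Since $|B'|\le2b$, inequality~\eqref{eq:tv} gives
\[ \E[\varphi(\cM(B))]\le\tilde V_t(y,U')+\frac\Lambda k\|a(B)-a(B')\|_1+\rho^2 . \]
Combining these two bounds with~\eqref{eq:step} proves the claim.
\end{proof}

For $U=U'=U_0$ and $t=D$, the loss is at most $D\cdot20L^{-8}\le40/L$. Together with Lemma~\ref{lem:batch}, this proves Theorem~\ref{thm:adaptive}.

\subsection{Additional proofs.}\label{sec:coverproof}

A class of functions \emph{$\xi$-shatters} the points $a_1,\dots,a_d$ if there are reals $r_1,\dots,r_d$ such that, for every sign vector $s\in\{\pm1\}^d$, some member $f$ satisfies $s_i(f(a_i)-r_i)\ge\xi$ for all $i$. We use the following bound of Alon et al.~\cite{ABCH97}. If a class of $[0,1]$-valued functions on a finite set $\cA$ does not $(\xi/4)$-shatter more than $d\ge1$ points, then it has a $\xi$-cover in the supremum norm of size $\exp(O(d\log^2(|\cA|/\xi)))$.

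\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Fix $a_1,\dots,a_d\in\cA$. For a class $\cF$, let $\Rad(\cF)=\E[\sup_{f\in\cF}\sum_is_if(a_i)]$, where the signs $s_i$ are independent and uniform. This quantity is unchanged by negating the class or taking its convex hull. By the contraction lemma~\cite[Lemma~26.9]{SB14}, composing the class with a $1$-Lipschitz function does not increase it. Since $\max\{\ell,g\}=\frac12(\ell+g)+\frac12|\ell-g|$, we obtain
\[ \Rad(\cF_t)\le\Rad(\cW)+\Rad(\cF_{t-1}),\qquad \Rad(\cW)=\E\Big\|\sum_is_ia_i\Big\|_1\le\sqrt{(L+1)d}. \]
If $\cF_D$ $\xi$-shatters these points, then $\xi d\le\Rad(\cF_D)\le D\sqrt{(L+1)d}$, and so $d\le D^2(L+1)/\xi^2$. By the bound of Alon et al., $\cF_D$ has a $(\xi/3)$-cover of size $2^{\poly(L/\xi)}$ for every $\xi\in(0,1)$. Every $\xi$-separated subset of $\cF_D$ therefore has size $2^{\poly(L/\xi)}$.

To construct a cover, let $\xi=\beta/(2D)$. We build $\xi$-separated sets $\cC_t\subseteq\cF_t$ such that $\cC_t$ is a $2t\xi$-cover of $\cF_t$, starting with $\cC_0=\{0\}$. Given $\cC_{t-1}$, form all functions $\max\{\ell,g\}$ in which the coefficients of $\ell\in\cW$ are multiples of $\xi$ and $g$ is an average of $q=O(\xi^{-2}\log|\cA|)$ members of $\cC_{t-1}$, with repetitions allowed. There are $2^{\poly(L)}$ such functions, and all belong to $\cF_t$.

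By Hoeffding's inequality and a union bound over $\cA$, every member of $\conv\cC_{t-1}$ is within $\xi$ of such an average. The functions we formed are thus a $(2t-1)\xi$-cover of $\cF_t$. Let $\cC_t$ be a maximal $\xi$-separated subset of them, chosen greedily. It is a $2t\xi$-cover, and the first paragraph bounds its size by $2^{\poly(L)}$, uniformly in $t$. We return $\cC=\cC_D$.
\end{proof}

\section{Lower Bounds.}\label{sec:lower}

In this section, we prove Theorems~\ref{thm:lower} and~\ref{thm:adaptivelower}.

\subsection{Preliminaries.}\label{sec:lbprelim}

ETH states that, for some $c>0$, satisfiability of 3-CNF formulas with $m$ clauses cannot be decided in $O(2^{cm})$ time. In \emph{gap 3-SAT} with a constant $\alpha>0$, one has to distinguish satisfiable formulas from those in which every assignment violates at least $\alpha m$ clauses. Gap-ETH~\cite{Din16,MR17} asserts the same lower bound for gap 3-SAT, for some $\alpha$. Dinur's PCP theorem~\cite{Din07} reduces 3-SAT with $m$ clauses, in polynomial time, to gap 3-SAT with $m\log^{O(1)}m$ clauses. By a linear-size reduction~\cite{PY91}, we may assume that every variable occurs at most $\kappa$ times, where $\kappa$ is a constant.

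We first pass to a load balancing problem. Consider a multigraph with integer edge weights and integer vertex \emph{targets}. An \emph{orientation} assigns each edge to one of its endpoints. It \emph{misses} a vertex if the total weight assigned to that vertex differs from its target.

\begin{lemma}\label{lem:orientation}
From a formula as above, we can build in polynomial time a loopless multigraph with $O(m)$ vertices and edges, with weights in $[\kappa]$, whose total weight and total target both equal $15m$. If the formula is satisfiable, some orientation misses no vertex. If every assignment violates at least $\alpha m$ clauses, every orientation misses at least $\alpha m/\kappa$ vertices.
\end{lemma}

\begin{proof}
Extend every clause to five literals by adding two fresh variables. For each variable $x$, with $d_x\ge1$ occurrences, create vertices $x$ and $\bar x$. Give both the target $d_x$, and join them by a \emph{variable edge} of weight $d_x$. For each clause $C$, create vertices $C^+$ and $C^-$ with targets $3$ and $2$. For each of its five literals $l$, add \emph{clause edges} $\{C^+,l\}$ and $\{C^-,\bar l\}$ of weight $1$. Each of $x$ and $\bar x$ meets exactly $d_x$ clause edges. Since $\sum_xd_x=5m$, both totals equal $15m$.

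Given a satisfying assignment, set the fresh variables so that every clause has exactly three true literals. Assign each variable edge to its true literal. Assign each clause edge to its literal if that literal is false, and to its clause vertex otherwise. All targets are met.

Conversely, given an orientation, declare a literal true if it receives its variable edge. Suppose that neither $C^+$ nor any of the three original literals of $C$ is missed. Then $C^+$ receives three edges, so it receives the edge of some original literal $l$. That literal can meet its target only by receiving its variable edge, and hence $C$ is satisfied. Every violated clause can thus be charged to a missed vertex, and each vertex is charged at most $\kappa$ times.
\end{proof}

\subsection{Encoding loads by an expected maximum.}

Consider \emph{sites} $1,\dots,N$ with non-negative integer targets $\tau_u$ of total $W$, and fix $v_0\ge0$. Put $\Phi_0=0$, and for $u\in[N]$ define
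\[ \Phi_u=1+\frac uN,\qquad \phi_u=\Phi_u-\Phi_{u-1},\qquad H_u^*=\sum_{s\ge u}\frac{\tau_s}{W\Phi_s},\qquad v_u=v_{u-1}+\phi_ue^{H_u^*}. \]
An \emph{atom} $Z(u,c)$, of integer weight $c$ at site $u$, is a random variable that equals $v_u$ with probability $1-e^{-c/(W\Phi_u)}$ and equals $0$ otherwise. A collection of atoms misses site $u$ if its total weight there differs from $\tau_u$. Let $\Gamma=v_N-2$, and note that $v_N\le v_0+2e$.

\begin{lemma}\label{lem:encode}
Consider independent atoms of total weight $W$ that miss $\mu$ sites, and let $M$ be the maximum of these atoms and $v_0$. Then $\E[M]\le\Gamma-\mu/(48NW^2)$, with equality if $\mu=0$.
\end{lemma}

\begin{proof}
Let $\tau_u'$ be the total weight at site $u$. Put $H_u=\sum_{s\ge u}\tau_s'/(W\Phi_s)$ and $\Delta_u=H_u-H_u^*\in[-1,1]$, with $\Delta_{N+1}=0$. Since $\PP(M<v_u)=e^{-H_u}$,
\[ \E[M]=v_N-\sum_u(v_u-v_{u-1})e^{-H_u}=v_N-\sum_u\phi_ue^{-\Delta_u}. \]
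We have $\sum_u\phi_u=2$. Exchanging the order of summation gives $\sum_u\phi_u\Delta_u=\sum_s(\tau_s'-\tau_s)/W=0$. As $e^{-x}-1+x\ge x^2/3$ on $[-1,1]$,
\[ \Gamma-\E[M]=\sum_u\phi_u\big(e^{-\Delta_u}-1+\Delta_u\big)\ge\frac1{3N}\sum_u\Delta_u^2\ge\frac1{12N}\sum_u(\Delta_u-\Delta_{u+1})^2 . \]
At a missed site, $|\Delta_u-\Delta_{u+1}|\ge1/(2W)$. If no site is missed, all $\Delta_u$ vanish.
\end{proof}

\subsection{\Prophets and non-adaptive \ProbeMax.}

Let $E$ be the edge set of the multigraph in Lemma~\ref{lem:orientation}, and let $c_e$ be the weight of $e$.

\paragraph{The \Prophets instance.} The sites are the vertices, in any order, and $v_0=20$. We include one deterministic variable of value $20$. Fix an edge $e=\{u,u'\}$ with $u<u'$, and write $h_s=c_e/(W\Phi_s)\le1$ and $q_s=1-\exp(-h_s)$. For $1\le s<N$,
\[ \frac{q_s}{q_{s+1}}\ge1+\frac{h_s-h_{s+1}}{3h_{s+1}}\ge1+\frac1{6N}>1+\frac3{20N}\ge\frac{v_{s+1}}{v_s}. \]
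Thus both $q_s$ and $q_sv_s$ strictly decrease with $s$. It follows that
\[ x_e=\frac{q_uv_u-q_{u'}v_{u'}}{q_u-q_{u'}} \]
satisfies $0<x_e<v_{u'}$. Let $X_e$ equal $v_{u'}$ with probability $q_{u'}$, equal $x_e$ with probability $q_u-q_{u'}$, and equal $0$ otherwise.

In the reduction of Lemma~\ref{lem:reduction}, the thresholds $x_e$ and $v_{u'}$ turn $X_e$ into the atoms $Z(u,c_e)$ and $Z(u',c_e)$, respectively. Adding a variable never decreases a maximum, so some optimal selection takes one item from every group. Such a selection is an orientation together with the constant $v_0$. By Lemmas~\ref{lem:orientation} and~\ref{lem:encode}, the optimum is $\Gamma$ for a satisfiable formula, and is at most $\Gamma-\Omega(m^{-2})$ for a negative instance of gap 3-SAT. The same instance, with zero costs, serves for \Pandora.

\paragraph{The non-adaptive \ProbeMax instance.} The sites are now the vertices and the edges, and $v_0=0$. Edge $e$ has target $\kappa+1-c_e\ge1$, so that $W=(\kappa+1)|E|$. For each edge $e$ and each of its endpoints $u$, we create the three-point variable
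\[ X_{e,u}=\max\{Z(u,c_e),\ Z(e,\kappa+1-c_e)\}, \]
using fresh independent atoms. The budget is $k=|E|$.

Some optimal set has exactly $k$ variables, and the atoms of any such set have total weight $W$. The target of site $e$ is met exactly when one of its two variables is chosen and the other is not. An orientation that misses no vertex therefore gives a set that misses no site. Conversely, suppose that a set misses $\mu$ sites. Orient each edge whose target is met according to its chosen variable, and orient the other edges arbitrarily. This orientation misses at most $2\mu$ vertices. Once again, the optimum is either $\Gamma$ or at most $\Gamma-\Omega(m^{-2})$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Both instances have $O(m)$ variables with values bounded by a constant. Round all values and probabilities to multiples of $m^{-4}$, keeping the total probability equal to $1$. The value of every set or policy changes by $O(m^{-3})$, so the gap survives for large $m$. All numerators and denominators are now polynomially bounded, which gives strong NP-hardness.

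A given set or order can be evaluated exactly in polynomial time, and $\Gamma=O(1)$. Hence a $(1-\eps)$-approximation with $\eps=c'/m^2$ decides gap 3-SAT, for a small enough constant $c'>0$. An FPTAS would do so in polynomial time. A scheme as in item~2 would take $2^{O(m^{2c})}\poly(m)$ time with $2c<1$, contradicting ETH by Dinur's reduction. A scheme as in item~3 would take $2^{o(m)}$ time, contradicting Gap-ETH.
\end{proof}

\subsection{Adaptive \ProbeMax.}\label{sec:lbadaptive}

We reduce from Exact Cover by 3-Sets, which is NP-complete~\cite{GJ79}. The input consists of triples $S_1,\dots,S_n\subseteq[m]$, where $3$ divides $m$ and $n>m/3$. The question is whether $m/3$ of them cover $[m]$.

\paragraph{The instance.} Put $k=n-1$, $\eta=1/(4nm)$, and $p=1/(1000n^3m^4)$. With probability $1-p$, the variable $X_j$ is $0$. Otherwise, it is drawn from a distribution $\mu_j$ on $[3m]$. For each $i\in[m]$, this distribution gives the values $(3i-2,3i-1,3i)$ the probabilities
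\[ \tfrac1{3m}(1-\eta,\,1+2\eta,\,1-\eta)\ \text{ if } i\in S_j,\qquad \tfrac1{3m}(1,1,1)\ \text{ otherwise.} \]
Let $g_j(y)=\E[(X_j-y)^+]$ and $g(y)=\frac p{3m}\sum_{x\in[3m]}(x-y)^+$. For integers $y\ge0$, a direct calculation gives
\begin{equation}\label{eq:excess}
g_j(y)=g(y)-\frac{p\eta}{3m}\cdot\one\big[y=3i-1\text{ for some }i\in S_j\big].
\end{equation}
The second difference of $g$ equals $p/(3m)$ at every point $3i-1$, and $|S_j|=3$. Hence $\bar g=\E_{y\sim\mu_j}[g(y)]$ does not depend on $j$.

\begin{proof}[Proof of Theorem~\ref{thm:adaptivelower}]
Consider a deterministic policy, which we may extend so that it always makes $n-1$ probes. Let $J$ be the index it leaves out, and let $M$ be the largest value it sees. Given the observations, $X_J$ still has its original distribution. The \emph{loss} $\E[\max_jX_j]-\E[M]$ therefore equals $\E[g_J(M)]$.

Let $\pi(1),\dots,\pi(n-1)$ be the probes made when all outcomes are $0$, and let $\pi(n)$ be the remaining index. We split the loss according to the number of positive observations.
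\begin{itemize}
\item The event that there are none contributes $(1-p)^{n-1}g(0)$.
\item There is exactly one, at step $t$ and with value $y$, with probability $p(1-p)^{n-2}\mu_{\pi(t)}(y)$. In this case, $J$ is a fixed index $J(t,y)\in\{\pi(t+1),\dots,\pi(n)\}$.
\item The event that there are at least two contributes an amount $\zeta$ with $0\le\zeta\le n^2p^2\cdot3mp$.
\end{itemize}
Define
\[ A=(1-p)^{n-1}g(0)+(n-1)p(1-p)^{n-2}\bar g,\qquad \beta=\frac{p^2(1-p)^{n-2}\eta}{9m^2}\ge\frac{p^2}{72nm^3}. \]
Neither number depends on the policy, and $\zeta\le\beta/4$ by our choice of $p$. By~\eqref{eq:excess}, the loss equals
\[ A+\zeta-\beta\sum_{t=1}^{n-1}\sum_{i\in[m]}3m\,\mu_{\pi(t)}(3i-1)\cdot\one\big[i\in S_{J(t,3i-1)}\big]. \]
Each coefficient $3m\,\mu_{\pi(t)}(3i-1)$ lies in $[1,1+2\eta]$. The indicator can equal $1$ only if $i$ belongs to $C_t=\bigcup_{s>t}S_{\pi(s)}$. For any order $\pi$, a policy can make it equal $1$ for all such pairs $(t,i)$ simultaneously. Moreover, $|C_t|\le\min\{3(n-t),m\}$. Let $Q\le nm$ be the sum of these upper bounds over $t$.

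If an exact cover exists, placing it last in $\pi$ attains all the upper bounds. This gives a loss of at most $A-\beta Q+\beta/4$. On the other hand, if the last $m/3$ triples of $\pi$ do not cover $[m]$, then $\sum_t|C_t|\le Q-1$, and the loss is at least
\[ A-\beta(1+2\eta)(Q-1)\ge A-\beta Q+\beta/2 . \]
The optimal value thus determines whether an exact cover exists. All numerators and denominators in the instance are polynomially bounded, so the problem is strongly NP-hard.

Finally, $\OPT\le3mnp\le1$. Take $\eps=p^2/(576nm^3)\le\beta/8$. If an exact cover exists, then the order $\pi$ of any deterministic $(1-\eps)$-approximate policy ends with one. For a randomized policy, this happens with probability at least $1/2$. We can read off $\pi$ by running the policy on the all-zero outcomes. Since $1/\eps$ is polynomial in $n$ and $m$, an FPTAS would imply $\mathrm{P}=\mathrm{NP}$. Composing with a polynomial reduction from 3-SAT gives the bound under ETH, for a small enough $c>0$.
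\end{proof}

\section{Future Directions.}

For adaptive \ProbeMax, our upper and lower bounds both have the form $2^{\eps^{-\Theta(1)}}$, but we have not optimized either exponent and they are far apart. It would be interesting to find the correct one, and in particular to decide whether adaptivity pushes it above $1/2$.

A second question concerns richer constraints. The dynamic program of Section~\ref{sec:profile} relies on the fact that the two halves of a selection interact only through their cardinalities. We do not know whether the running time of Theorem~\ref{thm:grouped} can be achieved under a general matroid constraint, or when the objective is the sum of several of the largest values.

{\small
\begin{thebibliography}{MNPR20}

\bibitem[ABCH97]{ABCH97}
N.~Alon, S.~Ben-David, N.~Cesa-Bianchi, and D.~Haussler.
Scale-sensitive dimensions, uniform convergence, and learnability.
{\em Journal of the ACM}, 44(4):615--631, 1997.

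\bibitem[ASZ20]{ASZ20}
S.~Agrawal, J.~Sethuraman, and X.~Zhang.
On optimal ordering in the optimal stopping problem.
In {\em Proceedings of EC}, 2020. arXiv:1911.05096.

\bibitem[BGK11]{BGK11}
A.~Bhalgat, A.~Goel, and S.~Khanna.
Improved approximation results for stochastic knapsack problems.
In {\em Proceedings of SODA}, 2011.

\bibitem[BS67]{BS67}
M.~Sh. Birman and M.~Z. Solomjak.
Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$.
{\em Mathematics of the USSR-Sbornik}, 2(3):295--317, 1967.

\bibitem[CEG+10]{CEG10}
T.~Chakraborty, E.~Even-Dar, S.~Guha, Y.~Mansour, and S.~Muthukrishnan.
Approximation schemes for sequential posted pricing in multi-unit auctions.
In {\em Proceedings of WINE}, 2010.

\bibitem[CHL+16]{CHL16}
W.~Chen, W.~Hu, F.~Li, J.~Li, Y.~Liu, and P.~Lu.
Combinatorial multi-armed bandit with general reward functions.
In {\em Proceedings of NIPS}, 2016.

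\bibitem[DGM26]{DGM26}
M.~Derakhshan, A.~Ghasemi, and C.~MacRury.
Approximation algorithms for action-reward query-commit matching.
arXiv:2603.13487, 2026.

\bibitem[DGR+23]{DGR23}
P.~D\"utting, E.~Gergatsouli, R.~Rezvan, Y.~Teng, and A.~Tsigonias-Dimitriadis.
Prophet secretary against the online optimal.
In {\em Proceedings of EC}, 2023.

\bibitem[Din07]{Din07}
I.~Dinur.
The PCP theorem by gap amplification.
{\em Journal of the ACM}, 54(3):12, 2007.

\bibitem[Din16]{Din16}
I.~Dinur.
Mildly exponential reduction from gap 3SAT to polynomial-gap label-cover.
ECCC Report TR16-128, 2016.

\bibitem[EKS14]{EKS14}
T.~Ebenlendr, M.~Kr\v{c}\'al, and J.~Sgall.
Graph balancing: A special case of scheduling unrelated parallel machines.
{\em Algorithmica}, 68(1):62--80, 2014.

\bibitem[FLT04]{FLT04}
U.~Feige, L.~Lov\'asz, and P.~Tetali.
Approximating min sum set cover.
{\em Algorithmica}, 40(4):219--234, 2004.

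\bibitem[FLX18]{FLX18}
H.~Fu, J.~Li, and P.~Xu.
A PTAS for a class of stochastic dynamic programs.
In {\em Proceedings of ICALP}, 2018. arXiv:1805.07742.

\bibitem[GGM10]{GGM10}
A.~Goel, S.~Guha, and K.~Munagala.
How to probe for an extreme value.
{\em ACM Transactions on Algorithms}, 7(1):12, 2010.

\bibitem[GJ79]{GJ79}
M.~R. Garey and D.~S. Johnson.
{\em Computers and Intractability}. W.~H. Freeman, 1979.

\bibitem[Hil83]{Hil83}
T.~P. Hill.
Prophet inequalities and order selection in optimal stopping problems.
{\em Proceedings of the American Mathematical Society}, 88(1):131--137, 1983.

\bibitem[IK75]{IK75}
O.~H. Ibarra and C.~E. Kim.
Fast approximation algorithms for the knapsack and sum of subset problems.
{\em Journal of the ACM}, 22(4):463--468, 1975.

\bibitem[Jon92]{Jon92}
L.~K. Jones.
A simple lemma on greedy approximation in Hilbert space and convergence rates for projection pursuit regression and neural network training.
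{\em The Annals of Statistics}, 20(1):608--613, 1992.

\bibitem[Liu26]{Liu26}
Y.~Liu.
A PTAS for non-adaptive stochastic top-$k$ sum under general combinatorial constraints.
arXiv:2609.03685, 2026.

\bibitem[LLP+21]{LLP21}
A.~Liu, R.~Paes Leme, M.~P\'al, J.~Schneider, and B.~Sivan.
Variable decomposition for prophet inequalities and optimal ordering.
In {\em Proceedings of EC}, 2021. arXiv:2004.10163.

\bibitem[MNPR20]{MNPR20}
A.~Mehta, U.~Nadav, A.~Psomas, and A.~Rubinstein.
Hitting the high notes: Subset selection for maximizing expected order statistics.
In {\em Proceedings of NeurIPS}, 2020. arXiv:2012.07935.

\bibitem[MR17]{MR17}
P.~Manurangsi and P.~Raghavendra.
A birthday repetition theorem and complexity of approximating dense CSPs.
In {\em Proceedings of ICALP}, 2017.

\bibitem[PY91]{PY91}
C.~H. Papadimitriou and M.~Yannakakis.
Optimization, approximation, and complexity classes.
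{\em Journal of Computer and System Sciences}, 43(3):425--440, 1991.

\bibitem[Rag88]{Rag88}
P.~Raghavan.
Probabilistic construction of deterministic algorithms: Approximating packing integer programs.
{\em Journal of Computer and System Sciences}, 37(2):130--143, 1988.

\bibitem[SB14]{SB14}
S.~Shalev-Shwartz and S.~Ben-David.
{\em Understanding Machine Learning: From Theory to Algorithms}. Cambridge University Press, 2014.

\bibitem[SS21]{SS21}
D.~Segev and S.~Singla.
Efficient approximation schemes for stochastic probing and selection-stopping problems.
arXiv:2007.13121. Preliminary version in {\em Proceedings of EC}, 2021.

\bibitem[TY26]{TY26}
Y.~Teng and Z.~Yang.
Computational hardness of online stochastic matching.
arXiv:2611.23157, 2026.

\end{thebibliography}
}

\end{document}
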